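\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{Phase retrieval for irreducible representations in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study phase retrieval and matrix recovery for the orbits of an arbitrary irreducible unitary representation of a finite group. Our main result shows that in every dimension $d\ge 5000$, almost every orbit does phase retrieval, with no assumption on the group. In such dimensions, the rank-one projections of almost every orbit span a space of dimension at least $d^2-d^{3/2}\sqrt{8\log(2d)}$. In all dimensions, two generic orbits do matrix recovery, and one generic orbit of an absolutely irreducible real representation does sign retrieval. We also prove that one orbit does matrix recovery for every monomial irreducible representation, hence for all irreducible representations of nilpotent, supersolvable and metabelian groups. The same holds for the zero-sum representations of doubly transitive groups, and for all irreducible representations of large symmetric groups.
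\end{abstract}
\maketitle

\noindent \textbf{\small Keywords:}{\small{} phase retrieval; sign retrieval; matrix recovery; group frame; maximal spanning vector; monomial representation}

\noindent \textbf{\small AMS Subject Classification:}{\small{} 42C15; 20C15; 94A12; 15A69}

\section{Introduction}

Phase retrieval became a topic of frame theory with the work of Balan, Casazza and Edidin \cite{BCE}; see \cite{GKR} for a survey. One is given a system $(\psi_i)_{i\in I}\subset\C^d$, and asks whether the moduli $|\langle f,\psi_i\rangle|$ determine each $f\in\C^d$ up to a unimodular factor. For unstructured systems the answer is well understood: a generic system of at least $4d-4$ vectors has this property \cite{CEHV}.

A stronger, linear requirement is \textit{matrix recovery}, also called the maximal span property \cite{BBCE}. It demands that every $A\in\C^{d\times d}$ be determined by the numbers $\langle A\psi_i,\psi_i\rangle$. Taking $A=ff^*$ shows that it implies phase retrieval.

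Genericity results for unstructured systems say nothing about a \textit{group frame}, that is, an orbit $\pi(G)\psi$ of a unitary representation $\pi$. An irreducible orbit may need about $d^2$ vectors or more to be listed, but it depends on only $d$ parameters. The basic open question is whether irreducibility alone guarantees an orbit that does matrix recovery, or at least phase retrieval.

\subsection*{Overview of the paper}

Positive answers have so far come from particular families of groups. Matrix recovery is known for finite Heisenberg groups \cite{BF} and for irreducible projective representations of finite abelian groups \cite{LJBCH}; see also \cite{CH}. Bartusel, F\"uhr and Oussa \cite{BFO} proved it for the $(p-1)$-dimensional irreducible representation of $\mathbb{Z}_p\rtimes\mathbb{Z}_p^*$, and obtained phase retrieval for $3$-fold transitive permutation groups. Cheng \cite{Cheng} treated further cases, among them affine groups of all finite fields and representations for which $\pi\otimes\overline{\pi}$ is multiplicity-free. Li \cite{Li} determined sharp conditioning bounds for affine orbits. F\"uhr and Oussa \cite{FO} proved phase retrieval for $p$-groups of exponent $p$ and order at most $p^{2+p/2}$, and for simply connected nilpotent Lie groups. Continuous wavelet transforms were recently settled by F\"uhr \cite{Fuehr}.

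Here we consider an arbitrary irreducible representation $\pi$ of a finite group, of dimension $d$, and prove the following.
\begin{enumerate}
\item[(1)] If $d\ge 5000$, almost every orbit does phase retrieval. It even determines all matrices up to a rank of order $\sqrt{d/\log d}$ (Theorem \ref{thm:main}). This is the main result.
\item[(2)] For every $d$, the union of almost any two orbits does matrix recovery. One orbit suffices under an explicit bound on the multiplicities in $\pi\otimes\overline{\pi}$ (Theorem \ref{thm:two}). In general, the projections of one generic orbit span a fraction $1-O(\sqrt{\log d/d})$ of the matrix space (Theorem \ref{thm:defect}).
\item[(3)] One orbit does matrix recovery if $\pi$ is monomial (Theorem \ref{thm:monomial}), comes from a doubly transitive action (Proposition \ref{prop:double}), or represents a large symmetric group (Corollary \ref{cor:sym}). The monomial case contains the affine groups and all finite nilpotent groups.
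\item[(4)] For every $d$, almost every orbit has the complement property. Hence all absolutely irreducible real representations do sign retrieval (Theorem \ref{thm:sign}).
\end{enumerate}
These results do not answer the basic question completely. Matrix recovery by one orbit remains open in general, and so does phase retrieval for $d<5000$; see Remark \ref{rem:open}.

The proof of (1) has two parts. We first show that the kernel of the measurement map is small. We then show that if it contained a matrix of low rank for every generating vector, it would have to be large.

Several ingredients are borrowed. The block decomposition in Section \ref{sect:setup} is the group Fourier approach of \cite{BFO,Cheng}. Lemma \ref{lem:tangent} is a classical tool for spaces of matrices of bounded rank \cite{Flanders}. Lemma \ref{lem:codim} bounds a geometric rank in the sense of \cite{KMZ}, by the tangent space method that \cite{AKZ,CM} use to compare notions of tensor rank. Theorem \ref{thm:defect} rests on the expander mixing argument, applied to a random quantum expander (compare \cite{Pisier}). Lemma \ref{lem:eigen} is a finite analog of the highest weight argument for compact Lie groups \cite[Theorem 3.1]{Rieffel}.

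\section{Retrieval properties of generic orbits}

Throughout, $G$ is a finite group and $\pi$ is an irreducible unitary representation of $G$ on $\C^d$. Projective representations are covered as well, since they lift to finite central extensions. We write $\delta_1,\ldots,\delta_d$ for the standard basis, and $\log$ for the natural logarithm. Matrix spaces carry the scalar product $\langle A,B\rangle=\tr(AB^*)$, with norm $\|\cdot\|_2$. The operator norm is denoted by $\|\cdot\|$.

\begin{definition}
Let $\Psi=(\psi_i)_{i\in I}\subset\C^d$.
\begin{enumerate}
\item[(a)] $\Psi$ \textbf{does phase retrieval} if $(|\langle f,\psi_i\rangle|)_{i\in I}$ determines every $f\in\C^d$ up to a factor of modulus one. For $\Psi\subset\R^d$, \textbf{sign retrieval} is the same property for $f\in\R^d$.
\item[(b)] $\Psi$ \textbf{does matrix recovery} if $A\mapsto(\langle A\psi_i,\psi_i\rangle)_{i\in I}$ is injective on $\C^{d\times d}$.
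\item[(c)] $\Psi$ has the \textbf{complement property} if, for every partition of $I$ into two sets, at least one of the two subsystems spans $\C^d$.
\end{enumerate}
We attribute one of these properties to $\pi$ if some orbit $\pi(G)\psi$ has it.
\end{definition}

The measurements depend on both $\psi$ and $\overline{\psi}$, and it is useful to let these vary independently. For $v,w\in\C^d$ put
\[
 \cN(v,w)=\{A\in\C^{d\times d}: w^T\pi(x)^*A\pi(x)v=0 \mbox{ for all } x\in G\}~.
\]
Then $\cN(\psi,\overline{\psi})$ is the kernel of the measurement map
\begin{equation}\label{eqn:meas}
 A\mapsto\big(\langle A\pi(x)\psi,\pi(x)\psi\rangle\big)_{x\in G}~.
\end{equation}
Hence $\pi(G)\psi$ does matrix recovery iff $\cN(\psi,\overline{\psi})=\{0\}$. It does phase retrieval if $\cN(\psi,\overline{\psi})$ contains no nonzero matrix of rank at most two, as one sees by considering $ff^*-gg^*$.

A statement holds for \textit{generic} points of $\C^N$ if it holds outside the zero set of a nonzero complex polynomial. For example, a matrix with polynomial entries attains its maximal rank generically. So $\dim\cN(v,w)$ generically equals its minimum, which we denote by
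\[
 n_\pi=\min_{v,w}\dim\cN(v,w)~.
\]

\begin{lemma}\label{lem:generic}
If a statement holds for generic $(v,w)\in\C^N\times\C^N$, then it holds at $(\psi,\overline{\psi})$ for Lebesgue almost every $\psi\in\C^N$.
\end{lemma}
\begin{proof}
If $p(v,w)$ is a nonzero polynomial, then $p(\psi,\overline{\psi})$ is a nonzero polynomial in $\mathrm{Re}\,\psi$ and $\mathrm{Im}\,\psi$, because the change of variables is linear and invertible. Its zero set is a null set. \qed
\end{proof}

Dimensions of algebraic sets are complex dimensions. We use two standard facts about them. First, the dimension of the source of a morphism is at most the dimension of the target plus the largest fiber dimension. Second, a nonempty locally closed set $Y$ has a point near which it is a complex manifold of dimension $\dim Y$. We call such a point \textit{regular}. Tangent vectors at regular points will be controlled by the next lemma.

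\begin{lemma}\label{lem:tangent}
Let $M(t)$ be a smooth curve of matrices with $\rank M(t)\le\rank M(0)$ for small $t$. Then $M'(0)$ maps $\ker M(0)$ into $\ran M(0)$.
\end{lemma}
\begin{proof}
Choose bases in which $M(0)$ has block form $\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. For small $t$ the block $M_{11}(t)$ is invertible, and the rank condition gives $M_{22}=M_{21}M_{11}^{-1}M_{12}=O(t^2)$. \qed
\end{proof}

\section{Setup: The blocks of the conjugation representation}\label{sect:setup}

Let $\varrho(x)A=\pi(x)A\pi(x)^*$, so that $\varrho\simeq\pi\otimes\overline{\pi}$. Each space $\cN(v,w)$ is $\varrho$-invariant. Write
\[
 \varrho\simeq\bigoplus_\sigma m_\sigma\cdot\sigma~,\qquad \sum_\sigma m_\sigma d_\sigma=d^2~,
\]
where $\sigma$ runs through the inequivalent irreducible constituents, realized by unitary $d_\sigma\times d_\sigma$ matrices. There is an orthonormal basis $(A^\sigma_{ij})$ of $\C^{d\times d}$, with $1\le i\le d_\sigma$ and $1\le j\le m_\sigma$, such that
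\[
 \varrho(x)A^\sigma_{ij}=\sum_{i'}\sigma(x)_{i'i}\,A^\sigma_{i'j}~.
\]
For $A\in\C^{d\times d}$ and $v,w\in\C^d$, define the $d_\sigma\times m_\sigma$ matrices
\[
 \widehat{A}_\sigma=\big(\langle A,A^\sigma_{ij}\rangle\big)_{i,j}~,\qquad
 X_\sigma(v,w)=\big(w^TA^\sigma_{ij}v\big)_{i,j}~.
\]
The map $A\mapsto(\widehat{A}_\sigma)_\sigma$ is unitary, and it turns $\varrho(x)$ into left multiplication by $(\sigma(x))_\sigma$. Let $\cK_A$ denote the span of $\varrho(G)A$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] $A\in\cN(v,w)$ iff $X_\sigma(v,w)\widehat{A}_\sigma^{\,T}=0$ for all $\sigma$.
\item[(b)] $\cK_A=\{B:\ker\widehat{B}_\sigma\supset\ker\widehat{A}_\sigma\mbox{ for all }\sigma\}$, and $\dim\cK_A=\sum_\sigma d_\sigma\rank\widehat{A}_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fourier inversion, the tuples $(\sigma(x))_\sigma$ span $\prod_\sigma\C^{d_\sigma\times d_\sigma}$. This gives (b). Together with
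\[
 w^T(\varrho(x)A)v=\sum_\sigma\tr\big(\sigma(x)\widehat{A}_\sigma X_\sigma(v,w)^T\big)~,
\]
it also gives (a). \qed
\end{proof}

Put $\nu_\sigma=\min_{v,w}\dim\ker X_\sigma(v,w)$, and call $\sigma$ \textit{defective} if $\nu_\sigma>0$. All these minima are attained generically, so part (a) yields
\begin{equation}\label{eqn:npi}
 n_\pi=\sum_\sigma d_\sigma\nu_\sigma~.
\end{equation}
The next lemma collects the consequences of irreducibility that we need.

\begin{lemma}\label{lem:schur}
\begin{enumerate}
\item[(a)] If $B_1,\ldots,B_n$ is an orthonormal basis of a $\varrho$-invariant subspace, then $\sum_lB_l^*B_l=\sum_lB_lB_l^*=\frac nd I$.
\item[(b)] Fix $\sigma$, and write $\kappa=d_\sigma/d$, $X=X_\sigma$ and $X_{\alpha\beta}=X(\delta_\alpha,\delta_\beta)$. Then, for all $P\in\C^{m_\sigma\times m_\sigma}$ and $v,w\in\C^d$,
\begin{gather}
 \sum_{\alpha,\beta}X_{\alpha\beta}PX_{\alpha\beta}^*=\tr(P)\,I~,\label{eqn:mean}\\
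 \sum_\beta X_{\alpha\beta}^*X_{\alpha'\beta}=\kappa\,\delta_{\alpha\alpha'}I~,\qquad
 \sum_\alpha X_{\alpha\beta}^*X_{\alpha\beta'}=\kappa\,\delta_{\beta\beta'}I~,\label{eqn:iso}\\
 \Big[\sum_\beta X_{\alpha\beta}X_{\alpha'\beta}^*\Big]_{\alpha,\alpha'}\le\kappa I\quad\mbox{as a block matrix,}\label{eqn:block}\\
 \sum_\beta X(v,\delta_\beta)X(v,\delta_\beta)^*\le\kappa\|v\|^2I~,\qquad
 \sum_\alpha X(\delta_\alpha,w)X(\delta_\alpha,w)^*\le\kappa\|w\|^2I~.\label{eqn:row}
\end{gather}
\item[(c)] $m_\sigma\le\min(d,d_\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sums in (a) do not depend on the choice of orthonormal basis, so they commute with $\pi(G)$. By Schur's lemma they are scalar, and their trace is $n$.

For (b), we drop the superscript $\sigma$ and note that $(X_{\alpha\beta})_{ij}=A_{ij}(\beta,\alpha)$. Equation (\ref{eqn:mean}) expresses the orthonormality of the $A_{ij}$. Since $\sigma$ is unitary, the matrices $\sum_iA_{ij}^*A_{ij'}$ and $\sum_iA_{ij'}A_{ij}^*$ commute with $\pi(G)$. Their trace is $d_\sigma\delta_{jj'}$, so both equal $\kappa\,\delta_{jj'}I$. Read entrywise, this is (\ref{eqn:iso}).

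Consider the block matrix $\mathbf{X}$ with $X_{\alpha\beta}$ in position $(\alpha,\beta)$, and the block matrix $\mathbf{X}'$ with $X_{\alpha\beta}$ in position $(\beta,\alpha)$. By (\ref{eqn:iso}), both are $\sqrt\kappa$ times an isometry from $\C^{dm_\sigma}$ to $\C^{dd_\sigma}$. Hence $\mathbf{X}\mathbf{X}^*\le\kappa I$, which is (\ref{eqn:block}). The sums in (\ref{eqn:row}) are $RR^*$ for $R=(v^T\otimes I)\mathbf{X}$ and $R=(w^T\otimes I)\mathbf{X}'$, respectively, so (\ref{eqn:row}) follows.

The existence of these isometries shows $m_\sigma\le d_\sigma$. Then $m_\sigma^2\le m_\sigma d_\sigma\le d^2$, which proves (c). \qed
\end{proof}

\section{Sign retrieval for absolutely irreducible representations}

We begin with the weakest property, which holds without exception. Recall from \cite{BCE} that a system in $\R^d$ does sign retrieval iff it has the complement property.

\begin{theorem}\label{thm:sign}
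For generic $\psi\in\C^d$, the orbit $\pi(G)\psi$ has the complement property. If $\pi(G)$ consists of real matrices, then $\pi(G)\psi$ does sign retrieval for almost every $\psi\in\R^d$.
\end{theorem}
\begin{proof}
Fix a partition $G=S_1\cup S_2$. The vectors $v$ for which neither $\pi(S_1)v$ nor $\pi(S_2)v$ spans $\C^d$ form an algebraic set. There are finitely many partitions, and a nonzero polynomial vanishes only on a null subset of $\R^d$. So it suffices to show that this algebraic set is not all of $\C^d$. Assume that it is.

No two vectors in the open set $\Omega=\{v:|\langle v,\delta_1\rangle|^2>\|v\|^2/2\}$ are orthogonal. For $i=1,2$, let $\cL_i$ be the sum of the nonzero spaces $(\pi(S_i)v)^\bot$, $v\in\Omega$. If $v_i\in\Omega$ and $f_i\perp\pi(S_i)v_i$, the orthogonality relations give
\[
 0=\sum_{x\in G}\langle f_1,\pi(x)v_1\rangle\overline{\langle f_2,\pi(x)v_2\rangle}
 =\frac{|G|}{d}\langle f_1,f_2\rangle\langle v_2,v_1\rangle~.
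\]
Therefore $\cL_1\perp\cL_2$.

Let $f$ be a unit vector, and let $P$ be the projection onto the span of $\{\pi(x)^*f:x\in S_i\}$. Then
\[
 |S_i|\le\sum_{x\in G}\|P\pi(x)^*f\|^2=\frac{|G|}{d}\rank P~.
\]
So the subspace $\{v:f\perp\pi(S_i)v\}=\ker P$ has codimension at least $d|S_i|/|G|$. These subspaces cover $\Omega$ as $f$ runs through $\cL_i\setminus\{0\}$, and they form an algebraic family over the projective space of $\overline{\cL_i}$. Counting dimensions, we get $\dim\cL_i-1\ge d|S_i|/|G|$. Adding the two inequalities yields $\dim\cL_1+\dim\cL_2\ge d+2$, which contradicts $\cL_1\perp\cL_2$. \qed
\end{proof}

\section{Matrix recovery for monomial representations and doubly transitive groups}

The freedom to choose $v$ and $w$ separately is already enough to treat a large class of representations.

\begin{lemma}\label{lem:eigen}
Let $H<G$ be a subgroup. Suppose that $v\neq0$ is a common eigenvector of $\pi(H)$, and that $\pi(H)u$ spans $\C^d$. Then $n_\pi=0$, and the orbit of $v+zu$ does matrix recovery for almost every $z\in\C$.
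\end{lemma}
\begin{proof}
Let $A\in\cN(v,\overline{u})$. For $x\in G$ and $h\in H$ we have $\langle A\pi(xh)v,\pi(xh)u\rangle=0$. As $\pi(h)v$ is a nonzero multiple of $v$, it follows that
\[
 \langle A\pi(x)v,\pi(x)\pi(h)u\rangle=0~.
\]
Varying $h$ gives $A\pi(x)v=0$, and varying $x$ gives $A=0$. Thus $n_\pi=0$.

Consequently, some $d^2\times d^2$ minor $p$ of the linear system defining $\cN$ satisfies $p(v,\overline{u})\ne0$. This minor is homogeneous of degree $d^2$ in its second argument. Hence the polynomial $p(v+zu,\overline{v}+z'\overline{u})$ contains the monomial $(z')^{d^2}$ with coefficient $p(v,\overline{u})$. Now apply Lemma \ref{lem:generic} with $N=1$. \qed
\end{proof}

Recall that $\pi$ is \textit{monomial} if it is induced from a one-dimensional representation of a subgroup.

\begin{theorem}\label{thm:monomial}
If $\pi$ is monomial, then $\pi(G)\psi$ does matrix recovery for almost every $\psi$. In particular, this holds for every irreducible representation of a finite nilpotent, supersolvable or metabelian group.
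\end{theorem}
\begin{proof}
Let $\pi\simeq\mathrm{ind}_H^G\chi$. Then $d=[G:H]$, and $\pi(H)$ has a common eigenvector. Let $\tau$ be an irreducible representation of $H$. By Frobenius reciprocity, its multiplicity in $\pi|_H$ is the multiplicity of $\pi$ in $\mathrm{ind}_H^G\tau$. The latter representation has dimension $d\cdot\dim\tau$, so this multiplicity is at most $\dim\tau$. Hence $\pi|_H$ is a direct summand of the regular representation of $H$, and it has a cyclic vector. Lemmas \ref{lem:eigen} and \ref{lem:generic} give the first claim. All irreducible representations of the listed groups are monomial \cite[Chapter 6]{Isaacs}. \qed
\end{proof}

The representation studied in \cite{BFO} is induced from a character of the translation subgroup, so it is a special case. It also arises from a doubly transitive action. For such actions, which need not give monomial representations, there is an explicit generating vector and an explicit inversion.

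\begin{proposition}\label{prop:double}
Let $n\ge3$, and let $\Gamma<S(n)$ be doubly transitive, acting on the space $\mathcal{H}_0\subset\C^n$ of vectors with sum zero. Let $\omega=e^{2\pi i/3}$, and let $\psi$ be the orthogonal projection of $\delta_1+\omega\delta_2$ onto $\mathcal{H}_0$. Then the orbit of $\psi$ does matrix recovery on $\mathcal{H}_0$.
\end{proposition}
\begin{proof}
Identify operators on $\mathcal{H}_0$ with $n\times n$ matrices $A$ whose row and column sums vanish. By double transitivity, the measurements are the numbers
\[
 F(k,l)=A(k,k)+A(l,l)+\omega A(k,l)+\overline{\omega}A(l,k)~,\qquad k\ne l~.
\]
Since $\omega+\overline{\omega}=-1$, we have
\[
 \sum_{l\ne k}F(k,l)=(n-1)A(k,k)+\tr A~.
\]
The sum of these expressions over $k$ is $(2n-1)\tr A$. This determines the trace, and then the diagonal. Finally, $F(k,l)$ and $F(l,k)$ determine $A(k,l)$ and $A(l,k)$ through a linear system with determinant $\omega^2-\overline{\omega}^2\ne0$. \qed
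\end{proof}

\section{Matrix recovery for general irreducible representations}\label{sect:general}

We now drop all structural assumptions. The first step is to show that a fixed nonzero matrix lies in $\cN(v,w)$ only for a small set of pairs $(v,w)$.

\begin{lemma}\label{lem:codim}
Let $\cK\subset\C^{d\times d}$ be a $\varrho$-invariant subspace of dimension $n\ge1$. Then
\[
 Z(\cK)=\{(v,w):w^TBv=0\mbox{ for all }B\in\cK\}
\]
has codimension at least $dn/(d+n)$ in $\C^d\times\C^d$.
\end{lemma}
\begin{proof}
Let $B_1,\ldots,B_n$ be an orthonormal basis of $\cK$. Define the $n\times d$ matrix $L(v)$ by $L(v)w=(w^TB_lv)_l$, and let $S_r=\{v:\rank L(v)=r\}$. The part of $Z(\cK)$ lying over $S_r$ has dimension at most $\dim S_r+d-r$. Fix $r$ with $S_r\neq\emptyset$, and put $s=d-\dim S_r$. We have to show $r+s\ge dn/(d+n)$.

Let $v$ be a regular point of $S_r$, with tangent space $\mathcal{V}$. Put $\mathcal{W}=\ker L(v)$ and $\mathcal{U}=\ran L(v)$. Then $\mathcal{V}$ has codimension $s$, $\mathcal{W}$ has codimension $r$, and $\mathcal{U}$ has dimension $r$. Since $L$ is linear, Lemma \ref{lem:tangent} gives
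\begin{equation}\label{eqn:slice}
 L(v')w'\in\mathcal{U}\qquad\mbox{for all } v'\in\mathcal{V},\ w'\in\mathcal{W}~.
\end{equation}

Define $T:\C^d\otimes\C^d\to\C^n$ by $T(v'\otimes w')=L(v')w'$. Orthonormality of the $B_l$ means $TT^*=I$. Extend orthonormal bases of $\mathcal{V}$ and $\mathcal{W}$ to orthonormal bases $(v_\alpha)$ and $(w_\beta)$ of $\C^d$, and let $t_{\alpha\beta}=\|T(v_\alpha\otimes w_\beta)\|^2$. By Lemma \ref{lem:schur}(a), every row and every column of $(t_{\alpha\beta})$ has sum $n/d$. By (\ref{eqn:slice}), the entries with $v_\alpha\in\mathcal{V}$ and $w_\beta\in\mathcal{W}$ sum to at most $\|P_{\mathcal{U}}T\|_2^2=r$, where $P_{\mathcal{U}}$ is the projection onto $\mathcal{U}$. All other entries lie in $s$ rows and $r$ columns. Hence
\[
 n\le r+(r+s)\frac nd\le(r+s)\frac{d+n}{d}~,
\]
as required. \qed
\end{proof}

\begin{corollary}\label{cor:cover}
Let $Y\subset\C^{d\times d}\setminus\{0\}$ be a nonempty locally closed set that is invariant under nonzero scalars. Assume that $\dim\cK_A=n$ for all $A\in Y$, and that
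\[
 \dim Y-1<s\,\frac{dn}{d+n}
\]
for an integer $s\ge1$. Then $Y\cap\bigcap_{l=1}^s\cN(v_l,w_l)=\emptyset$ for generic $(v_l,w_l)_{l=1}^s$.
\end{corollary}
\begin{proof}
We have $A\in\cN(v,w)$ iff $(v,w)\in Z(\cK_A)$. Consider the set of all $([A],(v_l,w_l)_l)\in\mathbb{P}(Y)\times\C^{2ds}$ with $A\in\bigcap_l\cN(v_l,w_l)$. Its fiber over $[A]$ is $Z(\cK_A)^s$. By Lemma \ref{lem:codim}, the set has dimension at most $\dim Y-1+2ds-sdn/(d+n)<2ds$. So its image in $\C^{2ds}$ lies in a proper algebraic subset. \qed
\end{proof}

\begin{theorem}\label{thm:two}
\begin{enumerate}
\item[(a)] For almost every $(\psi_1,\psi_2)\in\C^d\times\C^d$, the system $\pi(G)\psi_1\cup\pi(G)\psi_2$ does matrix recovery.
\item[(b)] Every defective constituent $\sigma$ satisfies
\begin{equation}\label{eqn:defective}
 m_\sigma\ge1+\frac{d\,d_\sigma}{d+d_\sigma}~.
\end{equation}
If no constituent of $\pi\otimes\overline{\pi}$ satisfies (\ref{eqn:defective}), then $\pi(G)\psi$ does matrix recovery for almost every $\psi$. This is the case, for example, if all $m_\sigma\le2$.
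\end{enumerate}
\end{theorem}
\begin{proof}
Let $Y_\sigma=\{\sum_jc_jA^\sigma_{1j}:c\in\C^{m_\sigma}\setminus\{0\}\}$. Then $\dim Y_\sigma=m_\sigma$, and $\dim\cK_A=d_\sigma$ for $A\in Y_\sigma$. By Lemma \ref{lem:blocks}(a), the matrix with coefficient vector $c$ lies in $\cN(v,w)$ iff $X_\sigma(v,w)c=0$. Corollary \ref{cor:cover} therefore shows that the matrices $X_\sigma(v_l,w_l)$, $1\le l\le s$, generically have no common nonzero kernel vector, provided that
\[
 m_\sigma-1<s\,\frac{d\,d_\sigma}{d+d_\sigma}~.
\]

For $s=2$ this always holds, because $m_\sigma\le\min(d,d_\sigma)\le2dd_\sigma/(d+d_\sigma)$. Lemmas \ref{lem:blocks}(a) and \ref{lem:generic} now give (a).

For $s=1$ we obtain (\ref{eqn:defective}), and the second claim of (b) follows from (\ref{eqn:npi}). Finally, suppose that (\ref{eqn:defective}) holds with $m_\sigma\le2$. Then $m_\sigma=2$, so $d,d_\sigma\ge2$, and (\ref{eqn:defective}) forces $d=d_\sigma=2$. But then $m_\sigma d_\sigma=d^2$ leaves no room for the trivial constituent of $\varrho$. \qed
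\end{proof}

Combining (\ref{eqn:defective}) with $m_\sigma d_\sigma\le d^2$ gives $d_\sigma^2<d(d+d_\sigma)$, and so $d_\sigma<\sqrt3\,d$. Using (\ref{eqn:defective}) once more, together with $m_\sigma\le d$, we see that every defective $\sigma$ satisfies
\begin{equation}\label{eqn:tight}
 m_\sigma>d_\sigma/3~,\qquad d_\sigma^2+m_\sigma^2\le4d^2~.
\end{equation}
Multiplicities of this size can often be excluded by character estimates. We give one example.

\begin{corollary}\label{cor:sym}
For all sufficiently large $n$, every irreducible representation of $S(n)$ does matrix recovery.
\end{corollary}
\begin{proof}
Suppose that $\sigma$ is defective. Then $d_\sigma\ge m_\sigma\ge2$, so $d_\sigma\ge n-1$ for $n\ge5$. Let $\chi_\pi,\chi_\sigma$ denote the characters, and consider the probability measure $\mu(x)=|\chi_\pi(x)|^2/n!$ on $S(n)$. We have $m_\sigma=\sum_x\mu(x)\chi_\sigma(x)$.

Let $\fix(x)$ be the number of fixed points of $x$. By Frobenius reciprocity and the branching rule, $\sum_x\mu(x)\fix(x)$ is the number of removable corners of the Young diagram of $\pi$, which is less than $\sqrt{2n}$. Hence $\mu\{\fix>n^{3/4}\}\le\sqrt2\,n^{-1/4}$.

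Larsen and Shalev \cite[Theorem 1.3]{LS} proved that $|\chi_\sigma(x)|\le d_\sigma^{1-\varepsilon+o(1)}$, uniformly as $n\to\infty$, where $\varepsilon=\log(n/f)/(2\log n)$ and $f=\max(\fix(x),1)$. For $\fix(x)\le n^{3/4}$ we have $\varepsilon\ge1/8$. Therefore
\[
 m_\sigma/d_\sigma\le\sqrt2\,n^{-1/4}+(n-1)^{-1/8+o(1)}~,
\]
which contradicts (\ref{eqn:tight}) for large $n$. \qed
\end{proof}

Large multiplicities do occur: the affine group of $\mathbb{Z}_p$ has a constituent with $m_\sigma=d_\sigma-1=d-1$. We next show that $\nu_\sigma$ is small compared to $m_\sigma$ even then. We need the following bound for Gaussian series \cite[Theorem 4.1.1]{Tropp}. If $Z=\sum_l\gamma_lC_l$, with independent real standard Gaussians $\gamma_l$ and fixed complex $n_1\times n_2$ matrices $C_l$, then
\begin{equation}\label{eqn:tropp}
 \E\|Z\|\le\Big(2\log(n_1+n_2)\max\big(\|\E Z^*Z\|,\|\E ZZ^*\|\big)\Big)^{1/2}~.
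\end{equation}
From now on, let
\[
 \lambda_d=\sqrt{8\log(2d)/d}~.
\]
This sequence decreases for $d\ge2$, and $\lambda_{1000}<1/4$.

\begin{theorem}\label{thm:defect}
If $\lambda_d\le1/4$, then $n_\pi\le\lambda_dd^2$. In particular, for $d\ge1000$ and almost every $\psi$, the matrices $\pi(x)\psi\psi^*\pi(x)^*$, $x\in G$, span a space of dimension at least $d^2-d^{3/2}\sqrt{8\log(2d)}$.
\end{theorem}
\begin{proof}
By (\ref{eqn:npi}), it suffices to prove $\nu_\sigma\le\lambda_dm_\sigma$ for each defective $\sigma$. Fix such a $\sigma$. We use the notation of Lemma \ref{lem:schur}(b), and abbreviate $X_\alpha(w)=X(\delta_\alpha,w)$. For $y,z\in\C^d$ define
\[
 \Phi(y,z):\C^{m_\sigma\times m_\sigma}\to\C^{d_\sigma\times d_\sigma}~,\qquad
 P\mapsto\sum_\alpha X_\alpha(y)PX_\alpha(z)^*~.
\]
As a $d_\sigma^2\times m_\sigma^2$ matrix, $\Phi(y,z)=\sum_\alpha X_\alpha(y)\otimes\overline{X_\alpha(z)}$.

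Let $w$ be a standard complex Gaussian vector, normalized by $\E|w_\beta|^2=1$. By (\ref{eqn:mean}), the mean of $\Phi(w,w)$ is the map $\Phi_0:P\mapsto\tr(P)I$. We first prove
\begin{equation}\label{eqn:expander}
 \E\|\Phi(w,w)-\Phi_0\|\le\lambda_dd_\sigma~.
\end{equation}

Let $w'$ be an independent copy of $w$. Then $y=(w+w')/\sqrt2$ and $z=(w-w')/\sqrt2$ are again independent standard complex Gaussian vectors, and
\[
 \Phi(w,w)-\Phi(w',w')=\Phi(y,z)+\Phi(z,y)=:Z~.
\]
By Jensen's inequality, the left side of (\ref{eqn:expander}) is at most $\E\|Z\|$. For fixed $z$, we have $Z=\sum_\beta(y_\beta B_\beta+\overline{y_\beta}B_\beta')$ with
\[
 B_\beta=\sum_\alpha X_{\alpha\beta}\otimes\overline{X_\alpha(z)}~,\qquad
 B'_\beta=\sum_\alpha X_\alpha(z)\otimes\overline{X_{\alpha\beta}}~.
\]
The two identities in (\ref{eqn:iso}), applied in turn, give
\[
 \sum_\beta B_\beta^*B_\beta=\kappa\,I\otimes\sum_\alpha\overline{X_\alpha(z)^*X_\alpha(z)}=\kappa^2\|z\|^2I~.
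\]
For the other product, let $R$ be the block row with entries $I\otimes\overline{X_\alpha(z)}$, and let $D$ be the block matrix with entries $(\sum_\beta X_{\alpha\beta}X_{\alpha'\beta}^*)\otimes I$. Then (\ref{eqn:block}) and (\ref{eqn:row}) give
\[
 \sum_\beta B_\beta B_\beta^*=RDR^*\le\kappa RR^*\le\kappa^2\|z\|^2I~.
\]
The same bounds hold for the $B'_\beta$, which arise from the $B_\beta$ by complex conjugation and exchange of the tensor factors.

Since $\E y_\beta y_{\beta'}=0$, there are no mixed terms in $\E_yZ^*Z$ and $\E_yZZ^*$. Hence both have norm at most $2\kappa^2\|z\|^2$. We apply (\ref{eqn:tropp}) to $Z$ as a Gaussian series in the real and imaginary parts of $y$, and then average over $z$. Using (\ref{eqn:tight}) and $\E\|z\|\le\sqrt d$, we find
\[
 \E\|Z\|\le2\kappa\sqrt{\log(4d^2)}\,\sqrt d=\lambda_dd_\sigma~.
\]
This proves (\ref{eqn:expander}).

For almost every $w$ there is a $v$ such that $X(v,w)$ has the maximal possible rank $m_\sigma-\nu_\sigma$. By (\ref{eqn:expander}), we can fix such a pair with $\|\Phi(w,w)-\Phi_0\|\le\lambda_dd_\sigma$. Let $P$ be the projection onto $\ker X(v,w)$, and $Q$ the projection onto $(\ran X(v,w))^\bot$. Their ranks are $\nu_\sigma$ and $\gamma=d_\sigma-m_\sigma+\nu_\sigma$. Lemma \ref{lem:tangent}, applied to the curves $X(v+t\delta_\alpha,w)$, gives $QX_\alpha(w)P=0$ for all $\alpha$. So $\langle\Phi(w,w)P,Q\rangle=0$, and
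\[
 \nu_\sigma\gamma=\langle(\Phi_0-\Phi(w,w))P,Q\rangle\le\lambda_dd_\sigma\sqrt{\nu_\sigma\gamma}~.
\]
In other words,
\begin{equation}\label{eqn:mixing}
 \nu_\sigma(d_\sigma-m_\sigma+\nu_\sigma)\le\lambda_d^2d_\sigma^2~.
\end{equation}

Finally, put $q=m_\sigma/d_\sigma$, which lies in $[1/3,1]$ by (\ref{eqn:tight}) and Lemma \ref{lem:schur}(c). If $\nu_\sigma>\lambda_dm_\sigma$, the left side of (\ref{eqn:mixing}) exceeds
\[
 \lambda_dd_\sigma^2\cdot q\big(1-(1-\lambda_d)q\big)~.
\]
The function $q(1-(1-\lambda_d)q)$ is concave. Its value at $q=1$ is $\lambda_d$, and its value at $q=1/3$ is $(2+\lambda_d)/9\ge\lambda_d$. So it is at least $\lambda_d$ on the whole interval, and we have a contradiction to (\ref{eqn:mixing}). \qed
\end{proof}

\section{Phase retrieval in large dimensions}

A small invariant subspace can still contain matrices of low rank. The diagonal matrices of trace zero are an example, when $\pi(G)$ consists of monomial matrices. The next lemma shows that such matrices come only in small families.

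\begin{lemma}\label{lem:strata}
Fix integers $k\ge1$ and $r_\sigma\ge0$, and suppose that
\[
 Y=\{A\in\C^{d\times d}:\rank A=k,\ \rank\widehat{A}_\sigma=r_\sigma\mbox{ for all }\sigma\}
\]
is nonempty. Let $n=\sum_\sigma d_\sigma r_\sigma$. Then $\dim Y\le4kn/d$.
\end{lemma}
\begin{proof}
Let $A$ be a regular point of $Y$, and let $\Pi$ be the orthogonal projection of $\C^{d\times d}$ onto the tangent space at $A$. Consider the subspaces
\begin{align*}
 \cT_1&=\{B:\ran B\subset\ran A\}~,& \cK_1&=\{B:\ran\widehat{B}_\sigma\subset\ran\widehat{A}_\sigma\mbox{ for all }\sigma\}~,\\
 \cT_2&=\{B:\ker B\supset\ker A\}~,& \cK_2&=\{B:\ker\widehat{B}_\sigma\supset\ker\widehat{A}_\sigma\mbox{ for all }\sigma\}~.
\end{align*}
By Lemma \ref{lem:tangent}, applied to $A$ and to each $\widehat{A}_\sigma$, the tangent space lies in $\cT_1+\cT_2$ and also in $\cK_1+\cK_2$.

Write $\Pi_{\cL}$ for the projection onto a subspace $\cL\subset\C^{d\times d}$. We have $\Pi_{\cT_1}B=P_1B$ and $\Pi_{\cT_2}B=BP_2$, where $P_1$ and $P_2$ are the rank $k$ projections onto $\ran A$ and $(\ker A)^\bot$. In particular, $\Pi_{\cT_1}$ and $\Pi_{\cT_2}$ commute. The same holds for $\Pi_{\cK_1}$ and $\Pi_{\cK_2}$, which act on the blocks $\widehat{B}_\sigma$ from the left and from the right. It follows that $\Pi\le\Pi_{\cT_1}+\Pi_{\cT_2}$ and $\Pi\le\Pi_{\cK_1}+\Pi_{\cK_2}$. Hence
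\begin{equation}\label{eqn:four}
 \dim Y=\tr(\Pi^2)\le\sum_{a,b=1}^2\tr(\Pi_{\cT_a}\Pi_{\cK_b})~.
\end{equation}

If $(B_l)$ is an orthonormal basis of $\cK_b$, then
\[
 \tr(\Pi_{\cT_1}\Pi_{\cK_b})=\tr\Big(P_1\sum_lB_lB_l^*\Big)~,\qquad
 \tr(\Pi_{\cT_2}\Pi_{\cK_b})=\tr\Big(P_2\sum_lB_l^*B_l\Big)~.
\]
So each term in (\ref{eqn:four}) is at most $kn/d$, once we know that
\begin{equation}\label{eqn:spread}
 \sum_lB_lB_l^*\le\frac ndI~,\qquad\sum_lB_l^*B_l\le\frac ndI~.
\end{equation}

By Lemma \ref{lem:blocks}(b), $\cK_2=\cK_A$ is $\varrho$-invariant of dimension $n$. In this case (\ref{eqn:spread}) follows from Lemma \ref{lem:schur}(a).

The space $\cK_1$ has the orthonormal basis $B_{\sigma,u,j}=\sum_iu_iA^\sigma_{ij}$, where $u$ runs through an orthonormal basis of $\ran\widehat{A}_\sigma$ and $1\le j\le m_\sigma$. For fixed $\sigma$ and $u$, and all $v,w\in\C^d$, the inequalities (\ref{eqn:row}) give
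\begin{align*}
 \sum_j\|B_{\sigma,u,j}\,v\|^2&=\sum_\beta\|u^TX_\sigma(v,\delta_\beta)\|^2\le\frac{d_\sigma}{d}\|v\|^2~,\\
 \sum_j\|B_{\sigma,u,j}^*\,\overline{w}\|^2&=\sum_\alpha\|u^TX_\sigma(\delta_\alpha,w)\|^2\le\frac{d_\sigma}{d}\|w\|^2~.
\end{align*}
Summing over the $r_\sigma$ choices of $u$, and then over $\sigma$, proves (\ref{eqn:spread}) for $\cK_1$. \qed
\end{proof}

\begin{proposition}\label{prop:lowrank}
Let $k\ge1$ be an integer with $4k(n_\pi+d)\le d^2$. Then for generic $(v,w)$, the space $\cN(v,w)$ contains no nonzero matrix of rank at most $k$.
\end{proposition}
\begin{proof}
The nonzero matrices of rank at most $k$ form a finite union of sets $Y$ as in Lemma \ref{lem:strata}. It suffices to show that each $Y$ misses $\cN(v,w)$ generically. Let $n\ge1$ be the common dimension of the spaces $\cK_A$, $A\in Y$.

Suppose that $n>n_\pi$. Since $A\in\cN(v,w)$ implies $\cK_A\subset\cN(v,w)$, the set $Y$ misses $\cN(v,w)$ whenever $\dim\cN(v,w)=n_\pi$, and this holds generically.

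Suppose that $n\le n_\pi$. Then $4k(d+n)\le d^2$, and Lemma \ref{lem:strata} gives
\[
 \dim Y\le\frac{4kn}{d}\le\frac{dn}{d+n}~.
\]
Now Corollary \ref{cor:cover} applies with $s=1$. \qed
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible unitary representation of a finite group $G$ on $\C^d$.
\begin{enumerate}
\item[(a)] If $d\ge5000$, then $\pi(G)\psi$ does phase retrieval for almost every $\psi\in\C^d$.
\item[(b)] More generally, let $r\ge1$ be an integer with
\[
 8r\left(\sqrt{\frac{8\log(2d)}{d}}+\frac1d\right)\le1~.
\]
Then for almost every $\psi$, the measurement map (\ref{eqn:meas}) is injective on the set of matrices of rank at most $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypothesis of (b) implies $\lambda_d\le1/8$, so Theorem \ref{thm:defect} yields $8r(n_\pi+d)\le d^2$. By Proposition \ref{prop:lowrank} and Lemma \ref{lem:generic}, for almost every $\psi$ the kernel $\cN(\psi,\overline{\psi})$ contains no nonzero matrix of rank at most $2r$. This proves (b).

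For $d\ge5000$ we have $\lambda_d+1/d<0.122<1/8$. So (b) applies with $r=1$, and $ff^*$ is determined by $(|\langle f,\pi(x)\psi\rangle|)_{x\in G}$ for every $f\in\C^d$. This proves (a). \qed
\end{proof}

\begin{remark}\label{rem:open}
We know of no irreducible representation with $n_\pi>0$, and we have not been able to rule one out. By Theorems \ref{thm:monomial} and \ref{thm:two}, a representation that fails to do matrix recovery must be nonmonomial, and must have a constituent satisfying (\ref{eqn:defective}). A representation that fails to do phase retrieval must in addition have $d<5000$. We do not expect this threshold to have any significance beyond the proof.

The obstacle is visible in (\ref{eqn:mixing}). This inequality excludes large kernels, but it allows $\nu_\sigma=1$ when $d_\sigma$ is comparable to $d$. A linear family of matrices can be singular throughout while having only a small kernel, as the skew-symmetric matrices of odd size show. A proof of matrix recovery for all irreducible representations would have to exclude such behavior for the blocks $X_\sigma(v,w)$.
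\end{remark}

\end{document}
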